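# Craig interpolation for the relevant logic B⁺ by erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Martin Polo and Gao recently proved that the constant-free positive relevant logic $\mathbf B^+$ has the Craig interpolation property. We give a short proof directly from the Hilbert axioms. An interpolant for a theorem $\alpha\to\beta$ is obtained by erasing from $\alpha$ the variables that do not occur in $\beta$. The proof uses no sequent calculus, normal form or completeness theorem. It also gives uniform and Lyndon interpolants of linear size, and it extends to the logics $\mathbf B$ and $\mathbf{DW}$ with negation.

## 1. Introduction

Formulas are built from variables with $\wedge,\vee,\to$. There are no constants, and $\wedge,\vee$ bind more tightly than $\to$. The logic $\mathbf B^+$ has the axiom schemes

- **(A1)** $\alpha\to\alpha$
- **(A2)** $\alpha\wedge\beta\to\alpha$ and $\alpha\wedge\beta\to\beta$
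- **(A3)** $\alpha\to\alpha\vee\beta$ and $\beta\to\alpha\vee\beta$
- **(A4)** $\alpha\wedge(\beta\vee\gamma)\to(\alpha\wedge\beta)\vee(\alpha\wedge\gamma)$
- **(A5)** $(\alpha\to\beta)\wedge(\alpha\to\gamma)\to(\alpha\to\beta\wedge\gamma)$
- **(A6)** $(\alpha\to\gamma)\wedge(\beta\to\gamma)\to(\alpha\vee\beta\to\gamma)$

and the rules

$$
\frac{\alpha\qquad\alpha\to\beta}{\beta}\ (\mathrm{mp})\qquad
\frac{\alpha\qquad\beta}{\alpha\wedge\beta}\ (\mathrm{adj})\qquad
\frac{\alpha\to\beta\qquad\gamma\to\delta}{(\beta\to\gamma)\to(\alpha\to\delta)}\ (\mathrm{aff}).
$$

**Theorem 1** (De Martin Polo and Gao [3]). *If $\vdash\alpha\to\beta$ in $\mathbf B^+$, then there is a formula $\theta$ such that $\vdash\alpha\to\theta$, $\vdash\theta\to\beta$ and $\operatorname{Var}(\theta)\subseteq\operatorname{Var}(\alpha)\cap\operatorname{Var}(\beta)$.*

**Previous work.** Interpolation holds for first-degree entailment, where implications are not nested [1]. Urquhart showed that it fails for $\mathbf T$, $\mathbf E$, $\mathbf R$ and many related logics [10]. Fussner and Tedder established interpolation for deducibility in an extension of $\mathbf R$ with the variable-sharing property [4].

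The case of $\mathbf B^+$ was listed as open by Knudstorp [5] and settled in [3], which contains the only previous proof I know. That proof introduces a nested sequent calculus and establishes the admissibility of several structural rules and of cut. It then normalises derivations to focused ones and extracts an interpolant using a three-part invariant. It does not treat negation. Following Standefer [8], the authors of [3] record as open whether any logic between $\mathbf B$ and $\mathbf R$ has Craig interpolation for $\to$.

**What is new.** Section 2 gives a self-contained proof of Theorem 1, consisting of one induction on formulas and one on Hilbert derivations. The interpolant is read off from $\alpha$ and $\operatorname{Var}(\beta)$, without looking at a derivation. Sections 3 and 4 use the same argument to obtain the following results, which to my knowledge are also new.

- The logics $\mathbf B$ and $\mathbf{DW}$ have Craig interpolation. This answers the question just mentioned.
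- All three logics have Lyndon interpolation and the constant-free form of uniform interpolation. Interpolants need be no longer than the shorter of $\alpha$ and $\beta$.
- In $\mathbf B^+$, interpolants can respect the position of each variable under nested implications. This implies the variable-sharing theorems of [3].

**Sources of the ideas.** Forgetting a variable by replacing its literals with $\top$ is a standard way to obtain uniform interpolants in classical and modal logic, once the formula is in a suitable normal form (see [2]). We show that $\mathbf B^+$ needs neither the normal form nor the constant. The underlying phenomenon is that weak relevant logics allow different occurrences of a variable to be treated differently. It has been studied, for substitutions of formulas, by Logan [6] and by Standefer, Logan and Ferguson [9]. Our treatment of modus ponens is a variant of Meyer's metavaluations [7]. No result from these papers is assumed.

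## 2. The proof

### The entailment order

Write $\alpha\le\beta$ for $\vdash\alpha\to\beta$. This relation is reflexive by (A1). It is transitive because (aff), applied to $\alpha\to\beta$ and $\gamma\to\gamma$, gives $(\beta\to\gamma)\to(\alpha\to\gamma)$. By (A2), (A3), (A5), (A6), (adj) and (mp), the connectives $\wedge$ and $\vee$ give greatest lower and least upper bounds. In particular, they are monotone.

Adjoin two *markers* $\bot$ and $\top$, strictly below and strictly above all formulas. Thus $X\le Y$ means that $X=\bot$, or $Y=\top$, or $X$ and $Y$ are formulas with $\vdash X\to Y$. Markers are not formulas and never occur inside formulas. Extend $\wedge$ and $\vee$ by

$$
X\wedge\top=X,\qquad X\wedge\bot=\bot,\qquad X\vee\bot=X,\qquad X\vee\top=\top,
$$

and symmetrically. These operations still give greatest lower and least upper bounds. The law $X\wedge(Y\vee Z)\le(X\wedge Y)\vee(X\wedge Z)$ also holds: it is (A4) for formulas, and it is immediate if one of $X,Y,Z$ is a marker.

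### Erasure

Fix a set $P$ of variables to be kept. Define the *upper erasure* $\alpha^+$ and the *lower erasure* $\alpha^-$ simultaneously. For $p\in P$ put $p^+=p^-=p$. For $p\notin P$ put $p^+=\top$ and $p^-=\bot$. Then put

$$
(\alpha\wedge\beta)^\pm=\alpha^\pm\wedge\beta^\pm,\qquad
(\alpha\vee\beta)^\pm=\alpha^\pm\vee\beta^\pm,
$$

$$
(\alpha\to\beta)^+=\begin{cases}\alpha^-\to\beta^+&\text{if }\alpha^-,\beta^+\text{ are both formulas},\\ \top&\text{otherwise},\end{cases}
$$

$$
(\alpha\to\beta)^-=\begin{cases}\alpha^+\to\beta^-&\text{if }\alpha^+,\beta^-\text{ are both formulas},\\ \bot&\text{otherwise}.\end{cases}
$$

For example, if $P=\{p,q,r\}$, then the upper erasure of $(p\to q\wedge s)\wedge(r\vee s\to q)\wedge(s\to p)$ is $(p\to q)\wedge(r\to q)$.

**Lemma 2.** *For every formula $\alpha$:*

*(a) $\alpha^+\ne\bot$ and $\alpha^-\ne\top$. If $\alpha^\pm$ is a formula, it is no longer than $\alpha$ and its variables lie in $\operatorname{Var}(\alpha)\cap P$.*

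*(b) If $\operatorname{Var}(\alpha)\subseteq P$, then $\alpha^+=\alpha^-=\alpha$.*

*(c) $\alpha^-\le\alpha\le\alpha^+$.*

*Proof.* Use induction on $\alpha$. Parts (a) and (b) are immediate from the clauses. In (c), variables are clear, and the cases $\wedge,\vee$ follow by monotonicity. For an implication, each inequality is trivial if the erasure is a marker. Otherwise it follows from the induction hypothesis by (aff). ∎

**Lemma 3.** *If $\vdash\alpha\to\beta$, then $\alpha^+\le\beta^+$ and $\alpha^-\le\beta^-$.*

*Proof.* Write $\alpha\preceq\beta$ when both $\alpha^+\le\beta^+$ and $\alpha^-\le\beta^-$. This is a preorder. Since erasure commutes with $\wedge$ and $\vee$, these connectives give greatest lower and least upper bounds for $\preceq$, and they satisfy the distributive law.

**Step 1: if $\varphi\to\psi$ is an axiom, then $\varphi\preceq\psi$.**

We have just seen this for (A1)–(A4). Axioms (A5) and (A6) have the form $E\wedge F\to G$, where $E,F,G$ are implications. Fix a sign. If $E^\pm$ and $F^\pm$ are both formulas, then $E^\pm\wedge F^\pm\to G^\pm$ is an instance of the same axiom. Otherwise we may assume, by symmetry, that $E^\pm$ is a marker.

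For the sign $-$, we then have $E^-\wedge F^-=\bot$. For the sign $+$, we have $E^+\wedge F^+=F^+$, so it suffices to check that $F^+=G^+$.

- In (A5), $E=\alpha\to\beta$. Either $\alpha^-=\bot$, so that $F^+=G^+=\top$, or $\beta^+=\top$, so that $(\beta\wedge\gamma)^+=\gamma^+$ and again $F^+=G^+$.
- In (A6), $E=\alpha\to\gamma$. Either $\gamma^+=\top$, so that $F^+=G^+=\top$, or $\alpha^-=\bot$, so that $(\alpha\vee\beta)^-=\beta^-$ and again $F^+=G^+$.

**Step 2: if $\alpha\preceq\beta$ and $\gamma\preceq\delta$, then $(\beta\to\gamma)\preceq(\alpha\to\delta)$.**

For the sign $+$, we may assume $(\alpha\to\delta)^+\neq\top$, so $\alpha^-$ and $\delta^+$ are formulas. Since $\alpha^-\le\beta^-$ and $\gamma^+\le\delta^+$, Lemma 2(a) shows that $\beta^-$ and $\gamma^+$ are formulas too. Now (aff) gives $(\beta^-\to\gamma^+)\le(\alpha^-\to\delta^+)$.

For the sign $-$, we may assume $(\beta\to\gamma)^-\ne\bot$, so $\beta^+$ and $\gamma^-$ are formulas. Since $\alpha^+\le\beta^+$ and $\gamma^-\le\delta^-$, so are $\alpha^+$ and $\delta^-$. Now (aff) gives $(\beta^+\to\gamma^-)\le(\alpha^+\to\delta^-)$.

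**Step 3: induction on derivations.**

To handle (mp), assign each formula a truth value as follows. Variables are false, $\wedge$ and $\vee$ are evaluated classically, and

$$
\alpha\to\beta\text{ is true}\quad\text{iff}\quad\alpha\preceq\beta\ \text{ and }\ (\alpha\text{ is false or }\beta\text{ is true}).
$$

It suffices to show that every theorem is true.

For an axiom, the first condition is Step 1. The second is clear for (A1)–(A4). For (A5), suppose that $\alpha\to\beta$ and $\alpha\to\gamma$ are true. Then $\alpha\preceq\beta\wedge\gamma$, and if $\alpha$ is true, so is $\beta\wedge\gamma$. Hence $\alpha\to\beta\wedge\gamma$ is true. The case of (A6) is dual.

The rules (mp) and (adj) clearly preserve truth. For (aff), suppose that $\alpha\to\beta$ and $\gamma\to\delta$ are true. The first condition for the conclusion is Step 2. For the second, suppose that $\beta\to\gamma$ is true. Then $\alpha\preceq\beta\preceq\gamma\preceq\delta$, and truth passes along this chain from left to right. Hence $\alpha\to\delta$ is true. ∎

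**Proof of Theorem 1.** Take $P=\operatorname{Var}(\beta)$. By Lemma 2(c), Lemma 3 and Lemma 2(b),

$$
\alpha\ \le\ \alpha^+\ \le\ \beta^+\ =\ \beta .
$$

Since $\alpha^+$ lies between two formulas, it is a formula. By Lemma 2(a), its variables lie in $\operatorname{Var}(\alpha)\cap\operatorname{Var}(\beta)$. Take $\theta=\alpha^+$. ∎

## 3. Negation

Add $\neg$ to the language. The logic $\mathbf B$ has the schemes and rules of $\mathbf B^+$, the axiom $\neg\neg\alpha\to\alpha$, and the rule "from $\alpha\to\neg\beta$ infer $\beta\to\neg\alpha$". The logic $\mathbf{DW}$ adds the axiom $(\alpha\to\neg\beta)\to(\beta\to\neg\alpha)$.

**Theorem 4.** *Lemmas 2 and 3, and hence Theorem 1, hold for $\mathbf B$ and for $\mathbf{DW}$, with erasure extended by*

$$
(\neg\alpha)^\pm=\neg(\alpha^\mp),\qquad\text{where }\neg\top=\bot\text{ and }\neg\bot=\top.
$$

*Proof.* Let $\le$ refer to the logic in question. For formulas and markers alike,

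$$
\neg\neg X\le X,\qquad\text{and}\qquad X\le\neg Y\ \text{ implies }\ Y\le\neg X. \tag{$*$}
$$

For formulas these are the new axiom and rule of $\mathbf B$. The first claim is clear for markers. If $X\le\neg Y$ and one of $X,Y$ is a marker, then one of them is $\bot$, so $Y\le\neg X$.

Applying $(*)$ to $\neg Y\le\neg Y$ gives $Y\le\neg\neg Y$. So $X\le Y$ implies $X\le\neg\neg Y$, and hence $\neg Y\le\neg X$. This supplies the negation case of Lemma 2(c). Parts (a) and (b) remain immediate.

In Lemma 3, evaluate $\neg$ classically in Step 3. The old cases are unchanged, and there are three new ones.

*Double negation.* By $(*)$ we have $\neg\neg\alpha\preceq\alpha$, so $\neg\neg\alpha\to\alpha$ is true.

*The contraposition rule.* The relation $\alpha\preceq\neg\beta$ says that $\alpha^+\le\neg(\beta^-)$ and $\alpha^-\le\neg(\beta^+)$. By $(*)$, it implies $\beta\preceq\neg\alpha$. Together with classical contraposition, this shows that if $\alpha\to\neg\beta$ is true, so is $\beta\to\neg\alpha$.

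*The axiom of $\mathbf{DW}$.* By the previous case, it remains only to check that $(\alpha\to\neg\beta)\preceq(\beta\to\neg\alpha)$. Fix a sign $\pm$. If $\alpha^\mp$ and $\beta^\mp$ are formulas, the required inequality is an instance of the same axiom. Otherwise both sides erase to the same marker. ∎

## 4. Stronger forms of interpolation

**Corollary 5** (uniform interpolation). *In each of $\mathbf B^+$, $\mathbf B$ and $\mathbf{DW}$, the following hold for every set $P$ of variables.*

*(a) If $\operatorname{Var}(\beta)\subseteq P$, then $\vdash\alpha\to\beta$ iff $\alpha^+$ is a formula and $\vdash\alpha^+\to\beta$.*

*(b) If $\operatorname{Var}(\alpha)\subseteq P$, then $\vdash\alpha\to\beta$ iff $\beta^-$ is a formula and $\vdash\alpha\to\beta^-$.*

*Proof.* From left to right, use Lemmas 3 and 2(b). From right to left, use Lemma 2(c). ∎

Thus $\alpha^+$ is the strongest consequence of $\alpha$ over $P$, and it equals $\top$ exactly when $\alpha$ has no consequence over $P$. This exception is unavoidable without constants, since $p$ has no $p$-free consequence. Dually, $\beta^-$ is the weakest formula over $P$ that implies $\beta$, if there is any such formula.

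In particular, for a theorem $\alpha\to\beta$, the lower erasure $\beta^-$ with $P=\operatorname{Var}(\alpha)$ is a second interpolant. By Lemma 2(a), there is therefore an interpolant no longer than the shorter of $\alpha$ and $\beta$.

Call an occurrence of a variable *positive* if the total number of negations and antecedents containing it is even, and *negative* otherwise.

**Corollary 6** (Lyndon interpolation). *In each of the three logics, $\theta$ can be chosen so that every variable occurring positively (negatively) in $\theta$ occurs positively (negatively) in both $\alpha$ and $\beta$.*

*Proof.* Change the clause for variables. Put $p^+=p$ if $p$ occurs positively in $\beta$, and $p^+=\top$ otherwise. Put $p^-=p$ if $p$ occurs negatively in $\beta$, and $p^-=\bot$ otherwise.

The first sentence of Lemma 2(a), Lemma 2(c) and Lemma 3 still hold, because their proofs require of this clause only that $p^+\in\{p,\top\}$ and $p^-\in\{p,\bot\}$. In computing an upper erasure, positive occurrences of $p$ receive $p^+$ and negative ones receive $p^-$. Surviving occurrences keep their sign. Hence $\beta^+=\beta$, and $\theta=\alpha^+$ is as required. ∎

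For $\mathbf B^+$ we can preserve more than signs. Record each occurrence of a variable by a word in two letters $l,r$, followed by that variable:

$$
\operatorname{Occ}(p)=\{p\},\qquad
\operatorname{Occ}(\alpha\wedge\beta)=\operatorname{Occ}(\alpha\vee\beta)=\operatorname{Occ}(\alpha)\cup\operatorname{Occ}(\beta),
$$

$$
\operatorname{Occ}(\alpha\to\beta)=\{lu:u\in\operatorname{Occ}(\alpha)\}\cup\{ru:u\in\operatorname{Occ}(\beta)\}.
$$

**Corollary 7.** *In $\mathbf B^+$, $\theta$ can be chosen with $\operatorname{Occ}(\theta)\subseteq\operatorname{Occ}(\alpha)\cap\operatorname{Occ}(\beta)$.*

*Proof.* For a set $S$ of such words, let $S_l=\{u:lu\in S\}$ and $S_r=\{u:ru\in S\}$. Define $\alpha^\pm_S$ as in Section 2, with $S$ in place of $P$, except that $(\alpha\to\beta)^\pm_S$ is formed from $\alpha^\mp_{S_l}$ and $\beta^\pm_{S_r}$. The induction in Lemma 2, carried out for all $S$ at once, proves that lemma with $\operatorname{Occ}$ and $S$ in place of $\operatorname{Var}$ and $P$.

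In Lemma 3, let $\alpha\preceq\beta$ mean that $\alpha^\pm_S\le\beta^\pm_S$ for both signs and all $S$. Step 1 goes through because the antecedents of $E,F,G$ are all erased using $S_l$, and their consequents are all erased using $S_r$. In Step 2, use $\alpha\preceq\beta$ at $S_l$ and $\gamma\preceq\delta$ at $S_r$. Step 3 is unchanged.

Now take $S=\operatorname{Occ}(\beta)$ and $\theta=\alpha^+_S$. ∎

Since $\operatorname{Occ}(\theta)$ is nonempty, the two sides of every theorem $\alpha\to\beta$ share a word. The number of letters $l,r$ in this word is the depth of the occurrence, and the parity of the number of $l$'s is its sign. This gives the variable-sharing and depth relevance properties proved in [3], including their strong forms. The existence of a shared word was already known: it is the restriction to $\mathbf B^+$ of the lericone relevance theorem of [9].

**Where the method stops.** Lemma 3 fails in any logic containing $(p\to q)\wedge(q\to r)\to(p\to r)$. For $P=\{p,r\}$, the upper erasure of the antecedent is $\top$, while the consequent is unchanged. This axiom links a positive and a negative occurrence of $q$ on the same side of the main arrow, which none of the schemes (A1)–(A6) does.

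## References

1. A. R. Anderson and N. D. Belnap. *Entailment: The Logic of Relevance and Necessity*, Vol. I. Princeton University Press, 1975.
2. N. Bezhanishvili, B. ten Cate and R. Iemhoff. Six proofs of interpolation for the modal logic K. arXiv:2510.16398.
3. F. De Martin Polo and H. Gao. Tracking relevance syntactically: A nested approach to weak relevant logic. arXiv preprint, November 2026.
4. W. Fussner and A. Tedder. Revisiting interpolation in relevant logics. *Bulletin of the Section of Logic*, 2026. arXiv:2511.22495.
5. S. B. Knudstorp. Possibly relevant translations. In *Advances in Modal Logic 2026*, 567–583. arXiv:2606.31883.
6. S. A. Logan. Strong depth relevance. *Australasian Journal of Logic* 18(6) (2021), 645–656.
7. R. K. Meyer. Metacompleteness. *Notre Dame Journal of Formal Logic* 17 (1976), 501–516.
8. S. Standefer. *Relevant Logics: Implication, Modality, Quantification*. Cambridge University Press, 2026.
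9. S. Standefer, S. A. Logan and T. M. Ferguson. Topics, non-uniform substitutions, and variable sharing. arXiv:2409.08942.
10. A. Urquhart. Failure of interpolation in relevant logics. *Journal of Philosophical Logic* 22 (1993), 449–479.
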